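# Visual limits of maximal flats by prolonging geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haettel proved that the visual compactification of the space of maximal flats of a symmetric space or Euclidean building is determined by the limits of apartments at infinity. We give a short elementary proof. A geodesic that reaches a maximal flat can be prolonged inside it: exactly in a building, by a retraction, and approximately in a symmetric space, by the mean value theorem. We also give short proofs of his three headline classification theorems.

## 1. Introduction

Let $X$ be a symmetric space of noncompact type, a locally finite Euclidean building, or a finite product of such spaces. It is a proper CAT(0) space, with visual compactification $\bar X=X\cup\partial X$.

A *flat* always means a maximal flat, that is, an isometric copy of $\mathbb R^k$, where $k$ is the rank of $X$. In a building these are the apartments of the complete apartment system. In a product they are the products of flats. A flat $F$ is determined by its boundary $\partial F$, which is called an *apartment of* $\partial X$. Put $\bar F=F\cup\partial F$.

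As in [H, §§1.2–1.3], define:

- $\mathcal F$ to be the closure of $\{\bar F\}$ in the space of closed subsets of $\bar X$;
- $\mathcal A$ to be the closure of $\{\partial F\}$ in the space of closed subsets of $\partial X$.

Both are compact and metrizable in the Chabauty topology, which here is Hausdorff convergence. The main theorem of [H] is the following (Theorem 1 of its introduction, made precise in its §1.5; see also §2.4 below).

**Theorem A.** *The map $\Phi(L)=L\cap\partial X$ is an $\operatorname{Isom}(X)$-equivariant homeomorphism $\mathcal F\to\mathcal A$ extending $\bar F\mapsto\partial F$.*

### Previous work

The difficulty is to show that if points $x_n\in F_n$ converge to $\zeta\in\partial X$, then $\zeta$ is also a limit of points of $\partial F_n$.

Haettel assumes that the buildings are strongly transitive. He moves the pointed flats $(F_n,x_n)$ back by isometries and extracts a limit flat and a limit viewpoint at infinity. He then uses the spherical building $\partial X$ to find an opposite point, and transfers angle estimates back to $F_n$. The same mechanism, in the form of $\pi$-convergence combined with the existence of antipodes, appears in [BMS, Corollary 2.5].

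In rank at least two, this step also follows from the later visibility theorem of Kleiner and Lang [KL, Theorem 1.5]. That theorem puts a top-dimensional quasi-minimizing cycle sublinearly close to the cone over its limit set. It is far more general, and its proof uses metric currents and a sub-Euclidean isoperimetric inequality. I know of no other route to Theorem A.

### What is new

We prove the sublinear estimate for flats directly, with an explicit exponent (Lemma 1), and Theorem A follows. The proof needs no building structure at infinity, no theorem on opposite points, and no renormalization by isometries. Strong transitivity becomes unnecessary. The whole proof is in Section 2.

Sections 3 and 4 are independent of that proof. They reprove Theorems 2–4 of the introduction of [H], replacing root groups, lists of orbits and coordinate computations by a few perturbations. The rank-two results no longer need the polygon to be Moufang or classical.

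I do not revisit Haettel's auxiliary theorem on general CAT(0) spaces, or his finer criteria for quadripods and for non-generic exceptional tetrahedra.

## 2. Proof of Theorem A

### 2.1 Textbook facts

Besides basic CAT(0) geometry [BH, II.1, II.2, II.8], we use three facts. The first concerns buildings.

**(R)** *If $x$ lies in a flat $F$ of a Euclidean building, there is a $1$-Lipschitz retraction $\rho:X\to F$ that preserves distances from $x$.*

This is the usual retraction centred at a closed chamber of $F$ containing $x$ [AB, Theorem 11.16].

For a symmetric space, scale the metric so that the sectional curvature lies in $[-1,0]$. Let $J_v=-R(\cdot,v)v$ be the Jacobi operator. It is positive semidefinite, and $\langle J_vu,u\rangle=\langle J_uv,v\rangle$.

**(J)** *There is $\kappa>0$ such that every point of every flat $F$ lies on a unit speed line $c\subset F$ along which $\langle J_{\dot c}u,u\rangle\ge\kappa|u^\perp|^2$. Here $u^\perp$ is the component of $u$ normal to $F$.*

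Indeed, $J_H=(\operatorname{ad}H)^2$ on $\mathfrak p$, and for a regular vector $H\in\mathfrak a$ its kernel is exactly $\mathfrak a$. One $\kappa$ serves for all pointed flats, since they are congruent [He, IV.4, V.6].

**(D)** *If $u$ is the gradient of $d(o,\cdot)$ at $p\ne o$, then $\operatorname{Hess}d(o,\cdot)\ge J_u$ at $p$.*

Indeed, the curvature tensor is parallel, so the Jacobi equation along $[o,p]$ has constant coefficients. For an eigenvalue $\lambda^2$ of $J_u$ with $0<\lambda\le1$, the solution vanishing at $o$ is $\sinh\lambda s$. On that eigenspace the Hessian is therefore multiplication by $\lambda\coth(\lambda\,d(o,p))\ge\lambda^2$. On $\ker J_u$ it is nonnegative, by convexity.

### 2.2 Prolonging geodesics

**Lemma 1.** *There is a constant $C=C(X)$ with the following property. For every flat $F$ and all $x\in F$, $o\in X$, there is $\eta\in\partial F$ such that*
$$d\bigl(x,[o,\eta)\bigr)\le C\,d(o,x)^{2/3}.$$
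*For a building one can take $C=0$.*

*Proof.* **Buildings.** Take $\rho$ from (R). In the Euclidean space $F$, prolong $[\rho(o),x]$ beyond $x$ by a ray $[x,\eta)$. For $z$ on this ray,
$$d(o,z)\ge d(\rho(o),z)=d(\rho(o),x)+d(x,z)=d(o,x)+d(x,z).$$
So $[o,x]\cup[x,\eta)$ is a geodesic ray.

**Symmetric spaces.** Put $r=d(o,x)$ and $T=r^{2/3}$. If $r\le1$, any $\eta$ works with $C=1$. So assume $r>1$, and hence $T<r$.

Take $c$ from (J) with $c(0)=x$. The function $f(t)=d(o,c(t))$ is smooth on $[-T,T]$. Let $\theta(t)\in[0,\pi/2]$ be the angle at which $[o,c(t)]$ meets $F$. By (D) and (J),
$$f''\ge\langle J_u\dot c,\dot c\rangle=\langle J_{\dot c}u,u\rangle\ge\kappa\sin^2\theta .$$
Since $|f'|\le1$, the mean value theorem gives $t\in[-T,T]$ with $f''(t)\le1/T$. At the point $p=c(t)$ we thus have $\sin\theta\le(\kappa T)^{-1/2}$.

Prolong $[o,p]$ by a ray $[p,\eta)\subset F$, turning through the angle $\theta$. For $z\neq p$ on this ray, the comparison triangle of $(o,p,z)$ has angle at least $\pi-\theta$ at $p$, hence at most $\theta$ at $o$. So $d(p,[o,z])\le d(o,p)\sin\theta$. Letting $z\to\eta$ gives
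$$d\bigl(x,[o,\eta)\bigr)\le T+2r(\kappa T)^{-1/2}=(1+2\kappa^{-1/2})\,r^{2/3}.$$

**Products.** The union of the rays from $o$ to $\partial F$ is the product of the corresponding unions in the factors. So the estimates for the factors add. ∎

### 2.3 The homeomorphism

**Continuity and surjectivity.** We claim that
$$\bar F_n\to L\quad\Longrightarrow\quad\partial F_n\to L\cap\partial X .$$
Accumulation points of the sets $\partial F_n$ clearly lie in $L\cap\partial X$.

Conversely, let $\zeta\in L\cap\partial X$ and choose $x_n\in F_n$ tending to $\zeta$. Fix $o\in X$. Lemma 1 gives $\eta_n\in\partial F_n$ and $y_n\in[o,\eta_n)$ with $d(x_n,y_n)/d(o,x_n)\to0$. By triangle comparison, $[o,x_n]$ and $[o,y_n]$ converge to the same ray. So $\eta_n\to\zeta$, which proves the claim.

The sets $\bar F$ are dense in $\mathcal F$. Hence $\Phi$ maps $\mathcal F$ into $\mathcal A$, and it is continuous by a diagonal argument. Its image is compact and contains every apartment, so it is onto.

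**Injectivity.** Suppose first that $L=\lim\bar F_n$ meets $X$. Choose isometries $\varphi_n:\mathbb R^k\to F_n$ with $\varphi_n(0)$ bounded. By Arzelà–Ascoli, a subsequence converges to an isometry $\varphi$ onto a flat $F$. The segments and rays of $F_n$ issuing from $\varphi_n(0)$ then converge to those of $F$ issuing from $\varphi(0)$, so $L=\bar F$.

Thus each $L\in\mathcal F$ is either some $\bar F$ or a subset of $\partial X$. The map $\Phi$ is injective on sets of the first kind and is the identity on sets of the second. It remains to exclude $\bar F_n\to\partial F$.

Suppose this happens. Fix $o\in F$ and let $p_n$ be the point of $F_n$ nearest to $o$. After passing to a subsequence, $p_n\to\zeta\in\partial F$. Choose $z_n\in F_n$ tending to the other end of the line of $F$ through $o$ towards $\zeta$. The triangle $(o,p_n,z_n)$ has angle at least $\pi/2$ at $p_n$, so its comparison angle at $o$ is at most $\pi/2$. The points at distance $1$ from $o$ on $[o,p_n]$ and $[o,z_n]$ are therefore at most $\sqrt2$ apart. But their limits are at distance $2$, a contradiction.

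So $\Phi$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Equivariance is clear. ∎

### 2.4 Labelled apartments

A *morphism* is a type-preserving simplicial map from a model apartment to a spherical building. The injective morphisms are the *marked apartments*. Morphisms converge when their vertices do.

If marked apartments of $\partial X$ converge to $f$, their images converge to $\operatorname{im}f$. By Theorem A, the corresponding flats converge to $\Phi^{-1}(\operatorname{im}f)$. This gives a continuous equivariant map from the closure of the marked apartments to $\mathcal F$, which is onto by compactness.

The introduction of [H], and the marked statement in its §1.5, keep the labels on the apartment side. With that convention the map is not injective in general, even modulo the Weyl group. For $\mathrm{SL}_3(\mathbb R)$, apartments are triangles in the projective plane. Put $a=(0,0)$ and $b=(1,0)$, and consider the triangles
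$$\bigl(a,\,(t,t^2),\,b\bigr)\qquad\text{and}\qquad\bigl(a,\,(1-t,t^2),\,b\bigr).$$
As $t\to0$, all sides tend to the line $ab$, and the vertices tend to $(a,a,b)$ and $(a,b,b)$ respectively. The two limits have the same image and the same first chamber $(a,ab)$, but neither is a relabelling of the other. The theorem must therefore be read with the definition in [H, §1.3], as we have done.

## 3. Rank at most two

A compact building of type $A_1$ is a compact space. If it has no isolated point, as [H] assumes, every pair of points is a limit of pairs of distinct points. So every morphism is a limit of marked apartments.

For $m\ge3$, a *compact $m$-gon* is a bipartite graph of diameter $m$ and girth $2m$, whose two vertex classes are compact Hausdorff spaces and whose adjacency relation is closed. A morphism is a closed walk $(v_i)_{i\in\mathbb Z/2m}$. For $m=4$, it is a *quadripod* if its image consists of four distinct edges with a common vertex. We assume:

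**(P)** *For each vertex, the set of its neighbours has no isolated point.*

An infinite compact homogeneous space has no isolated point. So (P) holds in the infinite compact projective planes and the classical quadrangles considered in [H]. Homogeneity comes from perspectivities in the first case and from Witt's theorem in the second. The next result therefore contains the rest of Theorems 2 and 3 of [H].

**Theorem B.** *Assume (P). If $m=3$, every morphism is a limit of marked apartments. If $m=4$, so is every morphism that is not a quadripod.*

*Proof.* Call a walk *reduced* if it never backtracks. Reduced walks of length at most $m$ are geodesics. Call a morphism *good* if it is a limit of marked apartments. We make four observations, of which the first is standard (see [K]).

(a) *Being at distance $m-1$ is an open condition, and the geodesic joining such a pair depends continuously on the pair.* By compactness, the pairs joined by a walk of length $m-3$ form a closed set. All other pairs of the same parity are at distance $m-1$. The map sending such a pair to its unique geodesic has closed graph and compact target, so it is continuous.

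(b) *Every walk is a limit of reduced walks.* Extend an edge $a,b$ to a reduced walk $a,b,\dots,z$ of length $m-1$. By (a), every $a'$ near $a$ has a neighbour near $b$. By (P) it has infinitely many, so backtracking can be avoided. Now induct on the length of the walk.

(c) *A morphism containing a reduced arc of length $m-1$ is good.* Approximate the complementary arc, of length $m+1$, by a reduced walk, and close it up using (a). Two different reduced walks with the same endpoints contain a cycle in their union. Since the girth is $2m$, the new closed walk has $2m$ distinct vertices.

(d) *A morphism that runs along a walk of length $m$ and then retraces it is good.* Approximate that walk by a reduced one and apply (c).

Let $m=3$. If (c) does not apply, then $v_i=v_{i+2}$ for all $i$, and (d) applies.

Let $m=4$, and suppose that (c) does not apply. Then $v_i$ is adjacent to $v_{i+3}$ for all $i$, so every even-indexed vertex is adjacent to every odd-indexed one. There are no $4$-cycles, so after shifting indices we have $v_1=v_3=v_5=v_7$.

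If $v_0=v_4$ or $v_2=v_6$, then (d) applies. Otherwise, since the morphism is not a quadripod, we may assume $v_0=v_2\ne v_4$. By (P), replace $v_1$ by an arbitrarily close neighbour $v_1'\ne v_1$ of $v_0$. Then $v_1',v_2,v_3,v_4$ is reduced, and (c) applies. ∎

## 4. The building of $\mathrm{PGL}_4$

Let $K$ be a local field and $V=K^4$. A morphism is now a configuration of four points, six lines and four planes in $\mathbb P(V)$ with $x_i\in\ell_{ij}\subset p_{ijk}$. The marked apartments are the tetrahedra. Write $p^i$ for the plane whose indices omit $i$.

A configuration has *type (L)* if all its lines equal one line $\ell$. It has *type (XP)* if all its points equal one point $x$ and all its planes equal one plane $p$.

**Theorem C** (Theorem 4 of [H]).

1. *A configuration of neither type is a limit of tetrahedra.*
2. *A configuration of type (L) with distinct points and distinct planes is such a limit if and only if $(x_i)$ and $(p^i)$ have the same cross-ratio.*
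3. *A configuration of type (XP) with distinct lines is such a limit if and only if a projective involution of the pencil of lines through $x$ in $p$ exchanges each line with its opposite.*

The involution in part 3 acts on the pencil, as in [H, §2.3]. The conditions in parts 2 and 3 are limiting forms of classical theorems of von Staudt and Desargues. Over $\mathbb C$, Babson, Gunnells and Scott [BGS, §4] had found the two exceptional families by a computer calculation.

*Proof of 1.* By duality we may assume that the points are not all equal. The lines are not all equal either, and both conditions are open. We use descending induction on the number of distinct points. All moves below are arbitrarily small. All joins $\vee$ and intersections have the generic dimension, so they vary continuously.

*Four distinct points.* They are not all collinear, so at most one triple is collinear. Number them so that no triple containing $x_4$ is collinear. Move $x_1,x_2,x_3$ within $p_{123}$ so that they span it, and move $x_4$ off it if necessary. The resulting tetrahedron is close to the configuration.

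In the remaining two cases it suffices to separate two equal points.

*The case $x_1=x_2\notin\{x_3,x_4\}$.* Slide $x_1$ along $\ell_{12}$, and put $\ell_{1j}=x_1\vee x_j$ for $j=3,4$. Only the plane $p_{134}$ can obstruct this move. It can stay fixed if it contains $\ell_{12}$, and it can follow as $x_1\vee\ell_{34}$ if $x_1\notin\ell_{34}$. The same applies to $x_2$.

So suppose that $x_1\in\ell_{34}$ and that neither $p_{134}$ nor $p_{234}$ contains $\ell_{12}$. Then every line except $\ell_{12}$ equals $\ell_{34}$. Rotate $p_{134}$ about $\ell_{34}$ so that it differs from $p_{234}$. Move $\ell_{12}$ to be skew to $\ell_{34}$, and set
$$x_i=\ell_{12}\cap p_{i34},\qquad\ell_{ij}=x_i\vee x_j,\qquad p_{12j}=\ell_{12}\vee x_j\qquad(i=1,2;\ j=3,4).$$
Now $x_1\ne x_2$, because $p_{134}\cap p_{234}=\ell_{34}$ misses $\ell_{12}$.

*The case $x_1=x_2=x_3\ne x_4$.* The lines are not all equal, so one of them, say $\ell_{23}$, misses $x_4$. We move $\ell_{23}$ within $p_{123}$, letting $p_{234}=\ell_{23}\vee x_4$ follow. First rotate it about $x_1$ so that it differs from $\ell_{12}$ and $\ell_{13}$. Then push it off $x_1$, and set $x_j=\ell_{1j}\cap\ell_{23}$ and $\ell_{j4}=x_j\vee x_4$ for $j=2,3$. Now $x_1\ne x_2$. ∎

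*Proof of 2.* Let $a_i$ be a vector spanning $x_i$, and let $b_i$ be a linear form with kernel $p^i$. For a tetrahedron, the identity of $V$ and the four endomorphisms $a_i\otimes b_i$ are linearly dependent. This condition passes to limits.

In type (L) each $a_i\otimes b_i$ has image in $\ell$, so the identity does not occur in the relation. The four tensors are therefore dependent in the four-dimensional space $\ell\otimes\ell^\perp$. Hence a nonzero bilinear form on $\ell\times\ell^\perp$ vanishes on all the pairs $(a_i,b_i)$. A form of rank one vanishes on at most two of them. So the form is nondegenerate and defines a projectivity $x_i\mapsto p^i$, and the cross-ratios agree.

Conversely, write $V=\ell\oplus M$ and choose $m_i\in M$ so that the vectors $a_i+m_i$ form a basis. No edge of this tetrahedron meets the line $\mathbb P(M)$, so its faces meet that line in four distinct points $q_i$. As $t\to0$, the tetrahedra with vertices $a_i+tm_i$ converge to a configuration of type (L) with points $x_i$ and planes $\ell\vee q_i$. An element of $\mathrm{GL}(M)$ carries three of these planes to the prescribed ones. The cross-ratio then forces the fourth. ∎

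*Proof of 3.* For a basis $(e_i)$ of $V$, put $e_{ij}=e_i\wedge e_j$. The element
$$\Omega=e_{12}e_{34}-e_{13}e_{24}+e_{14}e_{23}\in\operatorname{Sym}^2\Lambda^2V$$
is multilinear and alternating in the $e_i$, so up to a scalar it does not depend on the basis. Let $\omega_{ij}\in\Lambda^2V$ represent $\ell_{ij}$. For tetrahedra, and hence for their limits, the elements
$$\Omega,\quad\omega_{12}\omega_{34},\quad\omega_{13}\omega_{24},\quad\omega_{14}\omega_{23}$$
are linearly dependent.

In type (XP), all the $\omega_{ij}$ lie in $E=\langle e_{12},e_{13}\rangle$ for a suitable basis, and $\Omega\notin\operatorname{Sym}^2E$. So the three products are dependent in the three-dimensional space $\operatorname{Sym}^2E$. Hence opposite lines are orthogonal for some nonzero symmetric bilinear form on $E$. For a form of rank one, each orthogonal pair would include the kernel. So the form is nondegenerate as soon as $\ell_{13},\ell_{24},\ell_{14},\ell_{23}$ are distinct, and orthogonality is the required involution.

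Conversely, write $x=\langle e\rangle$, $p=x\oplus U$ and $V=p\oplus\langle w\rangle$. Lines of the pencil correspond to directions in the affine plane $U$. Choose distinct $u_1,u_2\in U$ on a line of direction $\ell_{12}$. For $j=3,4$, let $u_j$ be the intersection of the line through $u_1$ of direction $\ell_{1j}$ with the line through $u_2$ of direction $\ell_{2j}$. The directions are distinct, so no three of the $u_i$ are collinear.

As $t\to0$, the tetrahedra with vertices
$$e+tu_1,\quad e+tu_2,\quad e+tu_3,\quad e+tu_4+t^2w$$
converge to a configuration of type (XP) with the prescribed lines, except possibly $\ell_{34}$. By the first half of the proof, this limit has an involution. It agrees with the given involution on $\ell_{13},\ell_{24},\ell_{14},\ell_{23}$, so the two are equal. Hence $\ell_{34}$, the image of $\ell_{12}$, is also as prescribed. ∎
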